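\documentclass{article}

\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Sur}{\mathbf{Sur}}
\newcommand{\Fin}{\mathbf{Fin}}
\newcommand{\Stone}{\mathbf{Stone}}
\newcommand{\SBP}{\mathbb{SBP}_0}
\newcommand{\B}{\mathbb{B}}
\newcommand{\Rp}{\mathbb{R}_{\geq 0}}
\newcommand{\Ev}{\mathsf{E}}
\newcommand{\Ex}{\mathbb{E}}
\newcommand{\Indep}{\mathrel{\bot\!\!\!\bot}}

\begin{document}

\title{A Dichotomy between Probability and Nondeterminism\\ in Atomic Sheaf Logic}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We classify the theories of conditional independence, in the sense of Simpson's atomic sheaf logic, in which one can condition on events. Such a theory is a category of sample spaces with independent pullbacks. Its events are read off from the category itself, and our hypotheses mention no scalars, topology or measure. We first show that every such category determines a positive semifield, and that its finite objects are precisely the finite probability spaces over that semifield. Every positive semifield occurs. Our main theorem is that this variety collapses in the limit. If chains of sample spaces have limits, and these preserve independence, then the semifield is either the Boolean semifield or the nonnegative reals. It follows that, up to equivalence, exactly two such categories are generated by their finite objects: standard Borel probability spaces, and nonempty metrisable Stone spaces with continuous surjections. Thus probability and nondeterminism are the only possibilities, and one first-order sentence tells them apart.
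\end{abstract}

\section{Introduction}

This paper asks which notions of conditional independence are compatible with two elementary operations: conditioning on an event, and passing to the limit of an infinite sequence of observations. We prove that there are exactly two. One is the conditional independence of probability theory. The other is the conditional independence of nondeterministic choices, familiar from database theory and team semantics.

Our setting is the \emph{atomic sheaf logic} of Simpson~\cite{Sim}. There, a theory of conditional independence is presented by a category of sample spaces with a class of commuting squares, called \emph{independent}, which obeys axioms modelled on the pullback lemma. Atomic sheaves on such a category interpret a classical first-order logic of equivalence and conditional independence. The two principal examples are the category $\Sur$ of finite nonempty sets and surjections, and the category $\SBP$ of standard Borel probability spaces.

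The axioms admit many other models. Fresh names and Gaussian vectors provide two~\cite{Sim,Stein}. Moreover, team semantics has been developed with weights in a semiring~\cite{BHKPV}. This suggests a large supply of theories resembling probability, for example with infinitesimal weights, with several measures carried along at once, or with max-plus weights. One would like to know how far the abstract axioms are from determining the intended examples. Simpson raises two questions in this direction, asking for a completeness theorem and for a comparison with semiring semantics. We supply the comparison, and for probability and nondeterminism we obtain axioms that determine the model up to equivalence.

After recalling independent pullbacks in Section~\ref{sec:pullbacks}, we observe in Section~\ref{sec:events} that a category of sample spaces already determines its \emph{events}. They are the product decompositions of its slice categories. In Section~\ref{sec:sites}, we call the category a \emph{Bayesian site} if its atomic topology is subcanonical, finite tuples of events have laws, and conditional laws exist and are unique. Section~\ref{sec:semifield} classifies the finite objects of Bayesian sites (Theorem~\ref{thm:finite}). They are the finite probability spaces over a positive semifield $K$, which can be arbitrary.

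Section~\ref{sec:dichotomy} contains the main result (Theorem~\ref{thm:dichotomy}): \emph{in a Bayesian site with limits, $K$ is either the Boolean semifield or the nonnegative reals}. Nothing is assumed about $K$, not even that addition is cancellative. The proof has three ingredients. A form of the Borel--Kolmogorov paradox shows that independent pullbacks cannot coexist with infinitesimals unless addition is idempotent. A second paradox excludes all idempotent semifields except the Boolean one. In the remaining case, a version of Bayes's billiard table shows that any two probabilities are comparable, and this leads to the real numbers.

In Section~\ref{sec:models} we recover the whole category (Theorem~\ref{thm:models}). If every object is a limit of finite objects, it is either $\SBP$ or the completion of $\Sur$ under countable limits. Section~\ref{sec:related} compares these results with the closest earlier ones, namely Rischel's universal property of Markov kernels~\cite{Rischel} and the classification of $\omega$-complete effect monoids~\cite{WWW}. The verification that our examples satisfy the axioms is placed in an appendix.

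\section{Independent pullbacks}
\label{sec:pullbacks}

Throughout, $\C$ is a small category with a terminal object $1$ and with the \emph{requisite structure} of~\cite[\S7]{Sim}. That is, all maps are epimorphic, all spans have pairings (terminal factorisations), and $\C$ carries independent pullback structure with the descent property. We call a map $Z\to X$ an \emph{extension} of $X$. We write $Y\Indep W\mid X$ \emph{at} $Z$ to say that a given commuting square with apex $Z$ over a cospan $Y\to X\leftarrow W$ is independent. We use the following properties from~\cite[\S6]{Sim}.

\begin{description}
\item[(I1)] The relation is symmetric in $Y,W$, and holds when $W\to X$ is an identity. For any map $Z'\to Z$, it holds at $Z$ if and only if it holds at $Z'$.
\item[(I2)] Every cospan has an \emph{independent pullback} $Y\otimes_X W$, whose projections are jointly monic. A square is independent if and only if it factors through the independent pullback. We write $Y\otimes W$ when $X=1$.
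\item[(I3)] If $Y\Indep W\mid X$ at $Z$ and $X\Indep W'\mid X'$ at $W$, then $Y\Indep W'\mid X'$ at $Z$. In particular, independence passes to quotients of $Y$ and $W$ over $X$, and $\otimes_X$ is functorial.
\item[(I4)] Given $W\to X'\to X$, we have $(Y\otimes_X X')\otimes_{X'}W\cong Y\otimes_X W$.
\end{description}

Since all maps are epimorphic, if a composite of two maps is invertible then so are both maps.

\begin{lemma}
\label{lem:auto}
Every automorphism of a cospan induces an automorphism of its independent pullback.
\end{lemma}
\begin{proof}
By (I2) and (I3), it suffices to show that independence over $X$ implies independence over $X'$, for an isomorphism $X\to X'$. By (I4), the composite
\[(W\otimes_{X'}X)\otimes_X X'\to W\otimes_{X'}X\to W\]
is invertible. Hence so is the second map, which gives $X\Indep W\mid X'$ at $W$. Now apply (I3).
\end{proof}

A \emph{positive semifield} is a commutative semiring in which the nonzero elements form a group under multiplication and are closed under addition. Examples are $\Rp$, the nonnegative part of any ordered field, the max-plus semifield, and the \emph{Boolean semifield} $\B=\{0,1\}$ with $1+1=1$. Every positive semifield receives a unique homomorphism from $\mathbb{Q}_{\geq0}$, not necessarily injective, and we use it silently.

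\begin{example}[Finite spaces]
For a positive semifield $K$, the objects of $\Fin_K$ are finite sets with nonzero weights $m(x)\in K$ summing to $1$. Its maps are the functions that push weights forward to weights. The independent pullback of $Y\to X\leftarrow W$ is the fibre product, in which a pair $(y,w)$ over $x$ has weight $m(y)m(w)/m(x)$. Note that $\Fin_\B=\Sur$.
\end{example}

\begin{example}[Nondeterminism]
The category $\Stone$ consists of nonempty metrisable Stone spaces and continuous surjections. Its independent pullbacks are the fibre products.
\end{example}

\begin{example}[Probability]
The category $\SBP$ consists of standard Borel probability spaces and measure-preserving maps modulo almost sure equality. Its independent squares are given by the usual conditional independence~\cite[\S8]{Sim}.
\end{example}

In each case we take a small equivalent of the category.

\section{Events}
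\label{sec:events}

Let $a$ be a subset of an object $X$ of $\Sur$. To extend $X$ is to extend $a$ and, separately, to extend its complement. So the slice category $\Sur/X$ decomposes as a product. We take such decompositions as the definition of an event.

\begin{definition}[Event]
An equivalence $\C/X\simeq\mathbb{D}\times\mathbb{D}'$ singles out the class of objects of $\C/X$ whose $\mathbb{D}'$-component is terminal. An \emph{event} of $X$ is a class that arises in this way.
\end{definition}

Intuitively, an event is identified with the class of extensions that add information only where it occurs. We also regard it as a full subcategory of $\C/X$, equivalent to $\mathbb{D}$. The next result is a relative of the refinement theorem for products of connected posets~\cite{Hashimoto}.

\begin{proposition}
\label{prop:events}
The events of $X$ form a Boolean algebra $\Ev(X)$ under inclusion. Every partition $a_1,\dots,a_n$ of its top element gives an equivalence $\C/X\simeq a_1\times\dots\times a_n$. Every map $f\colon Y\to X$ induces a homomorphism $f^*\colon\Ev(X)\to\Ev(Y)$, and this makes $\Ev$ a presheaf.
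\end{proposition}
\begin{proof}
An epimorphism out of a terminal object is invertible. Hence an event $a$ is closed under quotients: if $Y\in a$ and $Y\to Y'$ is a map over $X$, then $Y'\in a$. It is also closed under those binary products that exist in $\C/X$.

Let $b,b'$ be the two events given by another decomposition. Each object is the product of its $b$-component and its $b'$-component, so it lies in $a$ if and only if both components do. Thus $a\simeq(a\cap b)\times(a\cap b')$. The same holds for the other factor of the decomposition that defines $a$, so the two decompositions have a common refinement. By iteration, any finitely many events are subproducts of one finite decomposition. The subproducts of a decomposition form a finite Boolean algebra, and refinement is a homomorphism. So $\Ev(X)$ is a directed union of finite Boolean algebras.

If $f$ has components $f_i\in a_i$, then $\C/Y=(\C/X)/f\simeq\prod_i a_i/f_i$. Let $f^*a_i$ be the event given by the $i$-th factor. Explicitly, $g\in f^*a$ if and only if $g$, as a map over $X$, has invertible $\neg a$-component. This description shows that $f^*$ is well defined and functorial.
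\end{proof}

An event is \emph{proper} if it is neither $0$ nor $1$.

Maps can be spliced along an event. Suppose $u,v\colon Z\to Y$ are maps over $X$, and $d\in\Ev(X)$. There is a map $w\colon Z\to Y$ over $X$ with the $d$-component of $u$ and the $\neg d$-component of $v$. An event $e$ of $Y$ lying below the pullback of $d$ is a factor of the $d$-part of $\C/Y$, so its pullback along a map depends only on the $d$-component of the map. Therefore
\begin{equation}
\label{eq:splice}
w^*e=u^*e\ \text{ if $e$ lies below $d$},\qquad w^*e=v^*e\ \text{ if $e$ lies below $\neg d$}.
\end{equation}

\section{Bayesian sites}
\label{sec:sites}

\begin{definition}[Law]
A \emph{law} is an object $L$ with a finite tuple $\vec e$ of events such that every map $u\colon Z\to L$ is determined by $u^*\vec e$. We then say that $u$ \emph{classifies} $u^*\vec e$, and that this tuple \emph{has law} $(L,\vec e)$. An object that underlies a law is \emph{finite}. Two tuples of events of $Z$ are \emph{independent}, written $\vec a\Indep\vec b$, if their laws are independent over $1$ at $Z$.
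\end{definition}

\begin{definition}[Bayesian site]
The category $\C$ is a \emph{Bayesian site} if some object has a proper event and the following hold.
\begin{description}
\item[(B1)] Every independent square is a pushout.
\item[(B2)] Every finite tuple of events has a law.
\item[(B3)] Let $d\neq0$ be an event and $\vec a$ a tuple of events of $X$. In some extension of $X$, there is a tuple $\vec a'$ that is independent of $d$ and agrees with $\vec a$ on $d$, in the sense that $a'_i\wedge d=a_i\wedge d$ for all $i$. Any two such tuples have the same law.
\end{description}
It \emph{has limits} if every chain $X_0\leftarrow X_1\leftarrow\cdots$ has a limit, and the limit of a chain of independent squares is independent. It is \emph{separable} if every object is the limit of a chain of finite objects.
\end{definition}

Condition (B1) is equivalent to all representable presheaves being atomic sheaves~\cite[\S6]{Sim}. In (B3), the law of $\vec a'$ is the conditional law of $\vec a$ given $d$.

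\begin{proposition}
\label{prop:examples}
Every $\Fin_K$ is a Bayesian site. The categories $\Stone$ and $\SBP$ are separable Bayesian sites with limits. The events are, respectively, the subsets, the clopen subsets, and the Borel subsets modulo null sets.
\end{proposition}

\noindent The proof is in Appendix~\ref{app:examples}. \textbf{From now on, $\C$ is a Bayesian site.}

\begin{lemma}
\label{lem:basic}
\begin{enumerate}
\item Let $u$ and $q$ be maps out of $Z$. If $qs=qt$ always implies $us=ut$, then $u$ factors through $q$. In particular, monomorphisms are invertible.
\item Every $f^*$ is injective.
\item $\Ev$ is an atomic sheaf, and the law of a tuple is its support, so is unique up to isomorphism. Two tuples are atomically equivalent if and only if they have the same law.
\end{enumerate}
\end{lemma}
\begin{proof}
For (1), apply (B1) to the independent pullback of $q$ along itself. For monic $q$, take $u$ to be the identity.

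For (2), let $f\colon Y\to X$ and $f^*a=0$, and take $W\in a$. The square of $W\otimes_XY$ is a pushout in $\C/X$, so its $a$-component is a pushout. Since $f^*a=0$, the $a$-component of $W\otimes_XY\to Y$ is invertible. Hence so is that of $W\to X$. Thus $W$ is terminal in $\C/X$, and $a=0$.

For (3), suppose $u\colon Z\to L$ classifies $\vec a$, and $q\colon Z\to Y$. If $\vec a$ is $q$-invariant then so is $u$, and $u=rq$ by (1). So $\vec a$ descends to $r^*\vec e$, uniquely by (2). This is the sheaf property. It also shows that every factorisation $\vec a=q^*\vec b$ maps uniquely to the factorisation $\vec a=u^*\vec e$, which is the definition of a support. In particular, $\vec b$ and $q^*\vec b$ have the same law.

Atomic equivalence $\vec a\sim\vec b$ means that $s^*\vec a=t^*\vec b$ for some maps $s,t$. By the above, this implies equality of laws. For the converse, take the independent pullback of the two classifying maps.
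\end{proof}

It follows that atomic sheaf logic applies to the sort $\Ev$, and that its independence relation is the one defined above. We reason in this logic. Thus we identify an event with its pullbacks, and ``there is an event'' means that there is one in some extension. The following principles are available.

\begin{description}
\item[(L1)] Equivalent tuples satisfy the same formulas. If $\vec a\sim\vec b$, then for every $\vec c$ there is $\vec d$ with $(\vec a,\vec c)\sim(\vec b,\vec d)$.
\item[(L2)] Independence is symmetric and passes to Boolean combinations. If $\vec a\Indep\vec b$ and $(\vec a,\vec b)\Indep\vec c$, then $\vec a\Indep(\vec b,\vec c)$.
\item[(L3)] Every tuple has an equivalent copy that is independent of any given tuple. The law of an independent pair depends only on the two laws.
\item[(L4)] If $\vec a\Indep\vec b$, then for every $\vec c$ there is $\vec c\,'$ such that $(\vec a,\vec c\,')\sim(\vec a,\vec c)$ and $(\vec a,\vec c\,')\Indep\vec b$.
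\end{description}

Principles (L1), (L2) and the first half of (L3) follow from the axioms proved sound in~\cite[\S\S5,\,7]{Sim}, together with (I3). For the second half of (L3), an independent pair with laws $L,L'$ has law $L\otimes L'$, by joint monicity. For (L4), take a copy of $(\vec a,\vec c)$ independent of $\vec b$, and apply (L3) and (L1).

\begin{lemma}
\label{lem:glue}
\begin{enumerate}
\item Independent nonzero events have nonzero meet.
\item Let $a,a'\leq d$ with $(d,a)\sim(d,a')$, and let $\vec c$ consist of events disjoint from $d$. Then $(d,a,\vec c)\sim(d,a',\vec c)$.
\end{enumerate}
\end{lemma}
\begin{proof}
If $a\Indep d$, $d\neq0$ and $a\wedge d=0$, then both $a$ and $0$ are independent of $d$ and agree with $a$ on $d$. So $a\sim0$ by (B3), whence $a=0$.

For (2), use (L1) to find $\vec c\,'$ with $(d,a',\vec c\,')\sim(d,a,\vec c)$. Let $u,v\colon Z\to L$ classify these two tuples. They are maps over the law of $d$, so they can be spliced along $d$. By~\eqref{eq:splice}, the spliced map classifies $(d,a',\vec c)$.
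\end{proof}

\section{The semifield of a Bayesian site}
\label{sec:semifield}

We construct the scalars as odds. Let $G$ be the set of laws of proper events, up to isomorphism. For disjoint nonzero events $a,b$, choose $u$ that is independent of $a\vee b$ and agrees with $a$ on $a\vee b$. The \emph{ratio} $(a:b)\in G$ is the law of $u$. By (B3) and (L1), it depends only on the law of $(a,b)$. Note that $(b:a)$ is the law of $\neg u$, and that $(a:\neg a)$ is the law of $a$. For $x,y\in G$, choose independent events $u,v$ with these laws, and define
\[xy:=(u\wedge v:\neg u\wedge\neg v).\]

\begin{lemma}
\label{lem:ratio}
Let $a,b$ be disjoint and nonzero.
\begin{enumerate}
\item If $d\neq0$ and $d\Indep(a,b)$, then $(a\wedge d:b\wedge d)=(a:b)$.
\item If $c,d$ are disjoint and nonzero, and $(a,b)\Indep(c,d)$, then $(a\wedge c:b\wedge d)=(a:b)(c:d)$.
\item If $c$ is nonzero and disjoint from $a$ and $b$, then $(a:b)(b:c)=(a:c)$.
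\item $G$ is an abelian group, and $(b:a)=(a:b)^{-1}$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) Let $u$ witness the ratio $(a:b)$. By (L4), we can assume $(a,b,u)\Indep d$. Then $u\Indep(a\vee b)\wedge d$ by (L2), so $u$ also witnesses $(a\wedge d:b\wedge d)$.

(2) Let $u,v$ witness the two ratios. By (L4), we can assume $(a,b,u)\Indep(c,d,v)$. By (L2), the pair $(u,v)$ is independent of $e:=(a\vee b)\wedge(c\vee d)$. Since $a\wedge c=u\wedge v\wedge e$ and $b\wedge d=\neg u\wedge\neg v\wedge e$, part (1) applies.

(3) Let $(a',b',c')$ be an independent copy of $(a,b,c)$. By (2), we have $(a:b)(b:c)=(a\wedge b':b\wedge c')$. Put $d:=(b\wedge c')\vee(c\wedge b')$. Exchanging the two copies preserves their joint law and fixes $d$, so $(d,b\wedge c')\sim(d,c\wedge b')$. As $a\wedge b'$ is disjoint from $d$, Lemma~\ref{lem:glue}(2) gives
\[(a\wedge b':b\wedge c')=(a\wedge b':c\wedge b').\]
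The right-hand side is $(a:c)$, by (1).

(4) The product is clearly commutative, and it is associative by (2). Let $u,v$ be independent with laws $x,y$, and let $\bar x$ be the law of $\neg u$. Put $a:=u\wedge v$, $b:=\neg u\wedge v$ and $c:=u\wedge\neg v$. By (1) and (3),
\[x\bar xy=(a:b)(b:a)(a:c)=(a:b)(b:c)=(a:c)=y.\]
So $x\bar x$ is a neutral element, for every $x$.
\end{proof}

Any pairwise disjoint nonzero events $a_1,\dots,a_n$ can be \emph{normalised}. Take a tuple that is independent of $\bigvee_i a_i$ and agrees with $\vec a$ on it. By Lemma~\ref{lem:glue}(1), this tuple is a partition. By Lemma~\ref{lem:ratio}(1), all ratios between disjoint unions of its members are the same as for $\vec a$.

\begin{lemma}
\label{lem:partition}
For any $x_1,\dots,x_n\in G$, there is a partition $a_0,\dots,a_n$ into nonzero events with $(a_i:a_0)=x_i$ for $i\geq1$. Its law is unique.
\end{lemma}
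\begin{proof}
Take mutually independent events $u_i$ with laws $x_i$. Let $a_0$ be the event that no $u_j$ occurs, and $a_i$ the event that only $u_i$ occurs. Then $(a_i:a_0)=x_i$ by Lemma~\ref{lem:ratio}(1), and we normalise.

Let $\vec a,\vec b$ be two such partitions, which we may take to be independent. By Lemma~\ref{lem:ratio}(3), $(a_i:a_j)=(b_i:b_j)$ for all $i\neq j$. The events $c_{ij}:=a_i\wedge b_j$ form a partition, and for $i\neq j$ we have
\[(c_{ij}:c_{ji})=(a_i:a_j)(b_j:b_i)=1=(c_{ji}:c_{ij}).\]
With $d:=c_{ij}\vee c_{ji}$, it follows from (L3) that $(d,c_{ij})\sim(d,c_{ji})$. By Lemma~\ref{lem:glue}(2), exchanging the entries $c_{ij}$ and $c_{ji}$ does not change the law of the array. Doing this for each pair in turn, we see that the array is equivalent to its transpose. Taking the union of each row gives $\vec a\sim\vec b$.
\end{proof}

For $x,y\in G$, choose pairwise disjoint nonzero $a,b,c$ with $(a:c)=x$ and $(b:c)=y$, and define
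\[x+y:=(a\vee b:c).\]
This is well defined by normalisation and Lemma~\ref{lem:partition}, and it is clearly commutative. Associativity follows by using a partition with four members. For distributivity, choose $a,b,c,d$ with $(a:d)=xz$, $(b:d)=yz$ and $(c:d)=z$. Then both $xz+yz$ and $(x+y)z$ equal $(a\vee b:d)$, by Lemma~\ref{lem:ratio}(3). Thus $K:=G\cup\{0\}$ is a positive semifield. We call it \emph{the semifield of} $\C$.

Define $P(0):=0$. For $a\neq0$, define $P(a):=(a\wedge h:\neg h)$, where $h$ is independent of $a$ and its law is $1\in G$. The \emph{cells} of a tuple $a_1,\dots,a_n$ are the $2^n$ meets that contain one of $a_i,\neg a_i$ for each $i$.

\begin{proposition}
\label{prop:prob}
\begin{enumerate}
\item $P$ is finitely additive, $P(1)=1$, and $P(a)=0$ only if $a=0$.
\item Two tuples are equivalent if and only if corresponding cells have equal probabilities. Every finite family in $K$ with sum $1$ is the family of probabilities of some partition.
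\item If $a\Indep b$ then $P(a\wedge b)=P(a)P(b)$.
\end{enumerate}
\end{proposition}
\begin{proof}
Part (1) holds by the definition of addition. For disjoint nonzero $a,b$, parts (1) and (3) of Lemma~\ref{lem:ratio} give $(a:b)=P(a)/P(b)$. So part (2) follows from Lemma~\ref{lem:partition}, after discarding zeros. For (3), we can assume that $a$ is proper and $b\neq0$. Since $(a\wedge b:\neg a\wedge b)=(a:\neg a)$, there is $k$ with $P(a\wedge b)=kP(a)$ and $P(\neg a\wedge b)=kP(\neg a)$. Adding these equations gives $k=P(b)$.
\end{proof}

A \emph{measured algebra} is a countable Boolean algebra $A$ with a finitely additive function $m\colon A\to K$ such that $m(1)=1$. Nonzero elements may be null. We write $|A|$ for an object such that maps $Z\to|A|$ correspond naturally to measure-preserving homomorphisms $A\to\Ev(Z)$. If $A$ is finite, then $|A|$ exists by Proposition~\ref{prop:prob}(2), and every finite object has this form. If $\C$ has limits, then $|A|$ always exists, as the limit of the objects given by an exhausting chain of finite subalgebras. We regard the elements of $A$ as events of $|A|$.

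We write $A[x]$ for the result of freely adjoining an element $x$ to $A$. An event $e$ in an extension $Z$ of $|A|$ determines a measure on $A[x]$, and hence a map $Z\to|A[x]|$ over $|A|$.

In the next two lemmas, we assume that $A$ is finite or that $\C$ has limits.

\begin{lemma}[Rigidity]
\label{lem:rigid}
Let $e\in\Ev(|A|)$. Suppose $A[x,x']$ carries a measure whose restrictions to $A[x]$ and $A[x']$ are both the measure determined by $e$. Then $x$ and $x'$ differ by a null element.
\end{lemma}
\begin{proof}
The composite $|A|\to|A[x]|\to|A|$ is the identity, so the second map is invertible. The two maps $|A[x,x']|\to|A[x]|$ are maps over $|A|$, so they are equal.
\end{proof}

\begin{lemma}[Local independence]
\label{lem:local}
Suppose $Y\Indep W\mid|A|$ at $Z$. Let $c\in A$, $a\in\Ev(Y)$ and $k+k'=1$ be such that
\[P(d\wedge a)=kP(d)\quad\text{and}\quad P(d\wedge\neg a)=k'P(d)\qquad\text{for all $d\leq c$ in $A$.}\]
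Then $P(b\wedge a)=kP(b)$ for all $b\leq c$ in $\Ev(W)$.
\end{lemma}
\begin{proof}
Put $X:=|A|$, and let $Y':=|A[x]|$ with the measure determined by $c\wedge a$. Let $L$ be the law of an event $u$ with $P(u)=k$ and $P(\neg u)=k'$. In $L\otimes X$, the event $c\wedge u$ determines the same measure on $A[x]$. So both $Y$ and $L\otimes X$ map to $Y'$ over $X$. Hence both $Z$ and $(L\otimes X)\otimes_XW\cong L\otimes W$ map to $Y'\otimes_XW$. We may therefore compute $P(b\wedge a)$ in $L\otimes W$, where it is $P(b\wedge u)=kP(b)$.
\end{proof}

\begin{theorem}[Finite classification]
\label{thm:finite}
The full subcategory of finite objects of a Bayesian site with semifield $K$ is equivalent to $\Fin_K$, by an equivalence that preserves and reflects independent squares. Every positive semifield occurs.
\end{theorem}
\begin{proof}
Let $A$ be finite, let $c$ be a non-null atom of $A$, and suppose $Y\Indep W\mid|A|$. Lemma~\ref{lem:local} gives the \emph{product formula}
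\begin{equation}
\label{eq:product}
P(a\wedge b)\,P(c)=P(a)\,P(b)\qquad\text{for $a\in\Ev(Y)$ and $b\in\Ev(W)$ below $c$.}
\end{equation}
If an event of $|A|$ split $c$ into two nonzero parts, then the product formula would define a measure on $A[x,x']$ contradicting Lemma~\ref{lem:rigid}. So $\Ev(|A|)$ is $A$ modulo null elements. Taking atoms now gives the equivalence with $\Fin_K$.

For finite $Y$ and $W$, formula~\eqref{eq:product} gives a map from $Y\otimes_{|A|}W$ to the weighted fibre product. It is monic by (I2), hence invertible. So the independent squares agree.

Finally, $\Fin_K$ is a Bayesian site by Proposition~\ref{prop:examples}. Sending the law of $a$ to the weight of $a$ divided by the weight of $\neg a$ identifies its semifield with $K$.
\end{proof}

By the \emph{logic of events} we mean atomic sheaf logic with the single sort $\Ev$, the Boolean operations, equivalence and conditional independence.

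\begin{corollary}
\label{cor:logic}
Each formula $\Phi$ of the logic of events can be translated effectively to a first-order formula $\Phi^\flat$ in the language of semirings, with the following property. In every Bayesian site, $\Phi(\vec a)$ holds if and only if $\Phi^\flat$ holds in $K$ of the probabilities of the cells of $\vec a$.
\end{corollary}
\begin{proof}
Atomic formulas are handled by Proposition~\ref{prop:prob} and the product formula. A quantifier over events becomes a quantifier over the ways of splitting each cell probability as a sum of two elements. Every such splitting is realised in an extension, by Proposition~\ref{prop:prob}(2) and (L1).
\end{proof}

\section{The dichotomy}
\label{sec:dichotomy}

\begin{theorem}[Dichotomy]
\label{thm:dichotomy}
The semifield of a Bayesian site with limits is isomorphic to $\B$ or to $\Rp$.
\end{theorem}

For the rest of the paper, $\C$ has limits. Write $x\leq y$ if $y=x+z$ for some $z\in K$. This preorder is compatible with sums and products, and $P$ is monotone for it. Call $\varepsilon\neq0$ \emph{infinitesimal} if $\varepsilon\leq2^{-n}$ for all $n$. The theorem follows from Propositions~\ref{prop:borel}, \ref{prop:idem} and~\ref{prop:real} below.

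Addition need not be cancellative, but the following substitute is available.

\begin{lemma}
\label{lem:cancel}
If $x+z=y+z$, $z\leq x$ and $z\leq y$, then $x=y$.
\end{lemma}
\begin{proof}
Write $x=z+u$. Then $x+x=x+z+u=y+z+u=y+x$. Symmetrically, $y+y=x+y$. So $2x=2y$, and $2$ is invertible.
\end{proof}

We repeatedly use \emph{finite--cofinite algebras}, consisting of the finite and cofinite subsets of a countably infinite set of atoms. Such an algebra has one further point, at infinity, which lies in all the cofinite sets.

Our first argument is a form of the Borel--Kolmogorov paradox~\cite{Kolmogorov}. Two ways of approaching the point at infinity suggest different conditional probabilities there. An infinitesimal allows us to turn that point into a nonzero event, and independent pullbacks then force the two answers to agree.

\begin{proposition}
\label{prop:borel}
If $K$ has an infinitesimal $\varepsilon$, then $1+1=1$.
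\end{proposition}
\begin{proof}
Let $A$ be the finite--cofinite algebra with atoms $a_n,b_n$ for $n\geq1$, each of measure $2^{-n-1}$. Measure $A[x]$ by interpreting $x$ as the union of all the $a_n$. The resulting real measure has rational values, so it defines a measure in $K$.

Let $A_1\subseteq A$ be generated by the elements $a_n\vee b_n$. Let $A_2\subseteq A$ be generated by $b_1$ and the elements $a_n\vee b_{n+1}$. Then $x$ and $\neg x$ divide every element of $A_1$ in the proportions $\frac12,\frac12$. They divide every element of $A_2$ below $\neg b_1$ in the proportions $\frac23,\frac13$.

Next we define a measure on $A[w]$. For finite $d$, let $d\wedge w$ be null. For cofinite $d$, put $m(d\wedge w):=\varepsilon$, and let $m(d\wedge\neg w)$ be the element $\beta$ satisfying
\begin{equation}
\label{eq:beta}
\beta+\varepsilon=m(d)\quad\text{and}\quad\varepsilon\leq\beta .
\end{equation}
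Such a $\beta$ exists because $2\varepsilon\leq m(d)$. It is unique by Lemma~\ref{lem:cancel}, and uniqueness implies that the measure is additive. Put
\[X:=|A|,\quad X_i:=|A_i|,\quad Y:=|A[x]|,\quad W:=|A[w]|,\quad W_i:=|A_i[w]|.\]

We claim that $X\Indep W_i\mid X_i$ at $W$, for $i=1,2$. In $X\otimes_{X_i}W_i$, the event $w$ is disjoint from every atom of $A_i$, hence from every atom of $A$. So, for cofinite $d\in A$, we have $w\leq d$, and $d\wedge\neg w$ contains an atom. Therefore $P(d\wedge\neg w)$ satisfies~\eqref{eq:beta}. This gives a map $X\otimes_{X_i}W_i\to W$ that commutes with the maps to $X$ and $W_i$. The claim follows by (I1).

By (I3), we now have $Y\Indep W_i\mid X_i$ at $Y\otimes_XW$, for both values of $i$. Lemma~\ref{lem:local} computes $P(x\wedge w)$ in this one object as $\varepsilon/2$ and also as $2\varepsilon/3$. So $3=4$ in $K$. Adding $1$ repeatedly gives $3=6$, whence $1=2$.
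\end{proof}

Suppose now that $1+1=1$. Then $x\leq y$ is equivalent to $x+y=y$, so $\leq$ is antisymmetric. Let $A$ be a measured finite--cofinite algebra. Its \emph{tails} $\tau_k$ are the complements of the first $k$ atoms. Suppose that $m(\tau_k)$ has a constant value $\mu$ for large $k$, and let $0\neq\eta\leq\mu$. We \emph{adjoin an atom of weight $\eta$ at infinity} by measuring $A[w]$ as follows:
\[m(d\wedge\neg w):=m(d),\qquad m(d\wedge w):=\begin{cases}\eta&\text{if $d$ is cofinite,}\\0&\text{otherwise.}\end{cases}\]
By idempotence, this extends the measure on $A$.

\begin{lemma}
\label{lem:tail}
In this situation, suppose $Y\Indep|A[w]|\mid|A|$. Let $e\in\Ev(Y)$ satisfy $P(\tau_k\wedge e)=p$ and $P(\tau_k\wedge\neg e)=p'$ for all large $k$. Then $P(e\wedge w)=\eta p/\mu$.
\end{lemma}
\begin{proof}
By (I3), we can assume $Y=|A[x]|$, with the measure determined by $e$. Define a measure on $A[x,w]$ as follows. On $\neg w$, it is the measure of $A[x]$. On $w$, it is concentrated at infinity, where it gives weight $\eta p/\mu$ to $x$ and $\eta p'/\mu$ to $\neg x$. As $\eta\leq\mu=p+p'$, this extends the measures on $A[x]$ and $A[w]$.

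Let $A^k$ be generated by the first $k$ atoms. For large $k$, the product formula~\eqref{eq:product} for $x$ and $w$ holds on $\tau_k$. It holds trivially on the other atoms of $A^k$, where $w$ is null. So $|A^k[x]|\Indep|A^k[w]|\mid|A^k|$ at $|A^k[x,w]|$, by Theorem~\ref{thm:finite}. Passing to the limit, the square with apex $|A[x,w]|$ is independent. All independent squares over a cospan factor through its independent pullback, so they all give $x\wedge w$ the same probability.
\end{proof}

\begin{proposition}
\label{prop:idem}
If $1+1=1$, then $K\cong\B$.
\end{proposition}
\begin{proof}
We show that every nonzero $t\leq1$ equals $1$. This suffices, because it gives $x=x+y=y$ for all nonzero $x,y$.

Let $A$ be the finite--cofinite algebra with atoms $d_1,d_2,\dots$. Measure $A[a]$ by giving $d\wedge a$ weight $t$ for all nonzero $d$, and giving $d\wedge\neg a$ weight $1$ for cofinite $d$ and weight $0$ for finite $d$. Put $X:=|A|$ and $Y:=|A[a]|$. The tails of $A$ have weight $1$.

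Modulo null elements, $A[a]$ is itself a finite--cofinite algebra $A'$, with atoms $\neg a,d_1,d_2,\dots$. Its tails have weight $t$. Let $W:=|A'[w]|$ be obtained by adjoining an atom of weight $t$ at infinity. The restriction of this measure to $A[w]$ is likewise obtained from $A$ by adjoining an atom of weight $t$ at infinity.

We compute $P(a'\wedge w)$ in $Z:=Y\otimes_XW$, where $a'$ is the copy of $a$ in the first factor. On the one hand, $Y\Indep|A[w]|\mid X$ at $Z$. Lemma~\ref{lem:tail}, with $\eta=p=t$ and $\mu=1$, gives $P(a'\wedge w)=t^2$.

On the other hand, $Z\cong V\otimes_YW$ by (I4), where $V:=Y\otimes_XY$ maps to $Y=|A'|$ by its second projection. Let $\tau$ be a tail of $A'$ below $a$. In $V$, the event $\tau\wedge a'$ lies between some $d_n$ and $\tau$, so it has probability $t$. The event $\tau\wedge\neg a'$ equals $a\wedge\neg a'$, whichever tail is chosen. Lemma~\ref{lem:tail}, with $\eta=p=\mu=t$, gives $P(a'\wedge w)=t$. So $t^2=t$, and $t=1$.
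\end{proof}

It remains to treat semifields without infinitesimals. Here the difficulty is that $\leq$ might be a partial order, as it is when the weights are pairs of positive reals. We compare two probabilities by laying them out on the same billiard table, in the manner of Bayes~\cite{Bayes}. Since there are no real coordinates, we record only the left-to-right order of the balls.

\begin{lemma}
\label{lem:total}
If $K$ has no infinitesimals, then any two elements of $K$ are comparable.
\end{lemma}
\begin{proof}
Dividing two nonzero elements by their sum, we see that it suffices to compare nonzero $s,t$ for which there are nonzero $s',t'$ with $s+s'=t+t'=1$.

Consider pairs $(\prec,S)$, where $\prec$ is a linear order on $[n]=\{1,\dots,n\}$ and $S$ is an initial segment of $\prec$. If $|S|=k$, give this pair the weight
\[\frac{s^k\,s'^{\,n-k}}{k!\,(n-k)!}.\]
Such a pair has $k+1$ extensions to $[n+1]$ in which $n+1\in S$, and $n-k+1$ in which $n+1\notin S$. Their weights sum to $s+s'$ times its own. So the weights define a measured algebra $A^s$, generated by events $[i\prec j]$ and $[i\in S]$. A given set $S\subseteq[n]$ of size $k$ has probability $s^ks'^{\,n-k}$. A given order on $[n]$ has probability $(s+s')^n/n!=1/n!$. In particular, the measured subalgebra $O$ generated by the events $[i\prec j]$ does not depend on $s$.

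Let $Z:=|A^s|\otimes_{|O|}|A^t|$, and write $T$ for the initial segment in the second factor. A transposition of indices acts on the cospan, and hence on $Z$ by Lemma~\ref{lem:auto}. So
\[\alpha:=P(i\in S\setminus T)\qquad\text{and}\qquad\beta:=P(i\in T\setminus S)\]
do not depend on $i$. Since $S$ and $T$ are initial segments of the same order, the events $[i\in S\setminus T]$ and $[j\in T\setminus S]$ are disjoint for all $i,j$.

Fix $n=r^2$ with $r\geq1$ an integer. Work in $Z\otimes Z$, using primes for the second copy. Let $N,M,N',M'$ count the elements of $[n]$ in $S,T,S',T'$ respectively. These are functions on the nonzero cells of a finite tuple of events. For such a function $f$ with nonnegative rational values, put $\Ex f:=\sum_cf(c)P(c)\in K$. This expectation is additive and monotone. By the disjointness above, $\Ex(N-M)_+=n\alpha$ and $\Ex(M'-N')_+=n\beta$. On each cell, we have
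\[(N-M)_+\,(M'-N')_+\;\leq\;n\,\bigl(|N-N'|+|M-M'|\bigr).\]
Indeed, if both factors on the left are positive, then the first is at most $n$ and the second is at most $(N-M)+(M'-N')$. By independence of the two copies,
\[n^2\alpha\beta\;\leq\;n\,\Ex|N-N'|+n\,\Ex|M-M'|.\]

The probability of a given value of the pair $(S\cap[n],S'\cap[n])$ depends only on the union and the intersection of the two sets. Fix these, and let their difference have $k$ elements. The average of $|N-N'|$ over the $2^k$ possibilities is the mean absolute value of a sum of $k$ fair signs. This is a rational number that is at most $\sqrt k\leq r$. Hence $\Ex|N-N'|\leq r$, and similarly $\Ex|M-M'|\leq r$.

We conclude that $\alpha\beta\leq2/r$ for every $r$. As there are no infinitesimals, $\alpha=0$ or $\beta=0$. In the first case, $[1\in S]\leq[1\in T]$, so $s\leq t$. In the second case, $t\leq s$.
\end{proof}

\begin{proposition}
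\label{prop:real}
If $K$ has no infinitesimals, then $K\cong\Rp$.
\end{proposition}
\begin{proof}
The preorder of $K$ restricts to the usual order on the rationals. For otherwise $1\leq q$ in $K$ for some rational $0<q<1$. Then $1\leq q^n$ for all $n$, and $1$ is infinitesimal. Also, every nonzero $x$ is bounded by an integer, since $1/x$ is not infinitesimal and the preorder is total. So we can define a real number
\[\chi(x):=\sup\{q\in\mathbb{Q}_{\geq0}\mid q\leq x\}.\]
By totality, any nonnegative rational below $\chi(x)$ is $\leq x$, and any rational above $\chi(x)$ is $\geq x$. It follows by approximation that $\chi$ preserves sums and products. If $\chi(z)=0$, then $z\leq2^{-n}$ for all $n$, so $z=0$. Given two elements with the same image, write one as the other plus some $z$. Then $\chi(z)=0$, so they are equal. Thus $\chi$ embeds $K$ in $\Rp$.

For surjectivity, let $A$ be the finite--cofinite algebra with atoms $(i,n)$, for $i\in\{0,1\}$ and $n\geq1$, where $(i,n)$ has measure $2^{-n-1}$. Given a binary sequence $(r_n)$, measure $A[x]$ by interpreting $x$ as $\{(r_n,n)\mid n\geq1\}$. Measure $A[x']$ by interpreting $x'$ as $\{(1,n)\mid n\geq1\}$. Both measures have rational values. In $|A[x]|\otimes_{|A|}|A[x']|$, the event $x\wedge x'$ contains $(1,n)$ whenever $r_n=1$, and is disjoint from all other atoms. So, for every $k$, its probability is within $2^{-k}$ of $\sum_{n\leq k}r_n2^{-n-1}$. Therefore the image of $\chi$ contains $\sum_nr_n2^{-n-1}$. It thus contains $[0,\frac12]$, and hence all of $\Rp$.
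\end{proof}

This completes the proof of Theorem~\ref{thm:dichotomy}. Combining it with Corollary~\ref{cor:logic} and Tarski's decision procedure for the reals~\cite{Tarski}, we obtain the following.

\begin{corollary}
The sentences of the logic of events that are true in a Bayesian site with limits are either exactly those true in $\Sur$, or exactly those true in $\SBP$. Both theories are decidable.
\end{corollary}

\section{The two models}
\label{sec:models}

\begin{theorem}[Classification]
\label{thm:models}
Up to equivalences that preserve and reflect independent squares, there are exactly two separable Bayesian sites with limits, namely $\Stone$ and $\SBP$.
\end{theorem}

Both are models by Proposition~\ref{prop:examples}, and their semifields differ. Conversely, let $\C$ be separable. Then every object has the form $|A|$, where $A$ is the union of the event algebras of a chain of finite objects. We treat the two cases of Theorem~\ref{thm:dichotomy} in turn.

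\begin{proof}[Proof for $K=\B$]
After dividing out null elements, a measured algebra is just a nontrivial countable Boolean algebra, and a measure-preserving homomorphism is an embedding.

We claim that $\Ev(|A|)=A$. Given $e\in\Ev(|A|)$, let $S'\to S$ be the surjection of Stone spaces dual to the inclusion of $A$ in the algebra generated by $A$ and $e$. The fibre product $S'\times_SS'$ defines a measure on $A[x,x']$ as in Lemma~\ref{lem:rigid}. By that lemma, $e$ is a union of fibres of $S'\to S$, so $e\in A$. Hence $\Ev$ is an equivalence from $\C^{\mathrm{op}}$ to the category of nontrivial countable Boolean algebras and embeddings. By Stone duality, we can identify $\C$ with $\Stone$.

It remains to identify the independent pullbacks. We show that every point $(y,w)\in Y\times_XW$, lying over some $x\in X$, is in the image of $Y\otimes_XW$. The comparison map is then a map of $\Stone$. It is monic by (I2), and so invertible.

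Let $X^+:=X\sqcup\{*\}$, where $*$ is an isolated point mapping to $x$. Define $Y^+\to Y$ and $W^+\to W$ similarly, using $y$ and $w$. Write $X$ as the limit of finite quotients $X_n$, and define $X_n^+$ using the image of $x$. The fibre products $X_n^+\times_{X_n}X_n^+$ consist of the diagonal copy of $X_n$ and three extra points, so they form a chain of surjections. Their squares are independent by Theorem~\ref{thm:finite}. So the limit square, with apex $X^+\times_XX^+$, is independent. Thus $X^+\otimes_XX^+$ has a point over $(*,*)$.

The evident maps $Y^+\to X^+$ and $W^+\to X^+$ induce a surjection $Y^+\otimes_XW^+\to X^+\otimes_XX^+$. So $Y^+\otimes_XW^+$ also has a point over $(*,*)$. The image of this point in $Y\otimes_XW$ lies over $(y,w)$.
\end{proof}

For the real case, recall that a \emph{probability algebra} is a Boolean algebra with a strictly positive finitely additive probability that is complete in the metric $P(a\bigtriangleup b)$. Such a probability is countably additive. We use two standard facts. First, taking measure algebras is an equivalence from $\SBP^{\mathrm{op}}$ to the category of separable probability algebras and measure-preserving homomorphisms~\cite[\S\S15.C,\,17.F]{Kechris}. Second, for every map $Y\to X$ in $\SBP$, there is a map $I\times X\to Y$ over $X$, where $I$ is the unit interval and $I\times X$ carries the product measure. This follows from disintegration and the randomisation lemma~\cite[Lemma~3.22]{Kallenberg}.

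\begin{proof}[Proof for $K=\Rp$]
First, each $\Ev(X)$ is complete. Let $A$ be the subalgebra generated by a Cauchy sequence. Let $A'$ be generated, inside the completion of $A$, by $A$ and the limit of the sequence. Measure-preserving homomorphisms are isometries, so two such homomorphisms $A'\to\Ev(Z)$ that agree on $A$ are equal. Hence $|A'|\to|A|$ is monic, and so invertible. The map $X\to|A|$ therefore lifts to $|A'|$, which provides the limit in $\Ev(X)$.

Second, $A$ is dense in $\Ev(|A|)$. Given an event $e$, let $p$ be the density of the measure $d\mapsto P(d\wedge e)$ on the completion of $A$. Measure $A[x,x']$ by making $x$ and $x'$ conditionally independent, each with conditional probability $p$. Lemma~\ref{lem:rigid} gives $\int p(1-p)=0$. So $p$ is an indicator function, and $e$ lies in the closure of $A$.

Thus $\Ev(|A|)$ is the completion of $A$. Maps $Z\to|A|$ correspond to measure-preserving homomorphisms $A\to\Ev(Z)$, and these extend uniquely to $\Ev(|A|)$. So $\Ev$ is an equivalence from $\C^{\mathrm{op}}$ to separable probability algebras, and we can identify $\C$ with $\SBP$.

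By joint monicity and Lemma~\ref{lem:basic}(1), any $Y\otimes_XW$ is isomorphic to the product of the underlying spaces of $Y$ and $W$, equipped with the joint distribution of the projections. When $X=1$, this distribution is the product measure, by Proposition~\ref{prop:prob}(3). In general, choose a map $I\otimes X\to Y$ over $X$. It induces a map
\[I\otimes W\;\cong\;(I\otimes X)\otimes_XW\;\longrightarrow\;Y\otimes_XW.\]
On the left, $Y$ is a function of $X$ and of a uniform variable independent of $W$. So $Y$ and $W$ are conditionally independent given $X$ in the usual sense. Thus $Y\otimes_XW$ is the usual independent pullback, and the independent squares agree by (I2).
\end{proof}

In $\Stone$, any two proper events are equivalent. In $\SBP$, they need not be. We therefore have the following axiomatisation of probability.

\begin{corollary}
A separable Bayesian site with limits is equivalent to $\SBP$ if and only if it has two inequivalent proper events. In that case, its topos of atomic sheaves is equivalent to the topos of probability sheaves, and its relations of equivalence and conditional independence on sheaves of random variables are the probabilistic ones.
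\end{corollary}
\begin{proof}
Combine Theorem~\ref{thm:models} with the identification of these relations in~\cite[\S8]{Sim}.
\end{proof}

\section{Discussion and related work}
\label{sec:related}

\subsection{Other characterisations of probability}

The model for our main theorem is Sol\`er's theorem~\cite{Soler}, in which an infinitary hypothesis reduces a large class of possible scalars to a short list. Heunen and Kornell used it to axiomatise the category of Hilbert spaces~\cite{HK}. Our proof does not rely on these results.

Rischel~\cite{Rischel}, building on Chen~\cite{Chen} and on Escard\'o and Simpson~\cite{ES}, proves that standard Borel spaces and Markov kernels form the initial Markov category that is countably extensive and Boolean and has a coin flip and countable Kolmogorov products. Initiality gives a functor into every model of those axioms, but does not determine what else a model contains. Theorem~\ref{thm:dichotomy} is a statement about all models of our axioms. It is also not assumed here that events admit countable unions. In the real case this is a conclusion, and in $\Stone$ it is false.

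Westerbaan, Westerbaan and van de Wetering~\cite{WWW} prove that a nontrivial $\omega$-complete effect monoid without zero divisors is $\{0,1\}$ or $[0,1]$. This yields a dichotomy between deterministic and probabilistic effectuses~\cite{CWW}. Their scalars come with a cancellative partial addition and with suprema of increasing sequences. In our setting, the scalars and both of these properties have to be derived, and the alternative to probability is nondeterminism, for which cancellation fails.

The aim of Section~\ref{sec:semifield}, to derive the sum and product rules from qualitative assumptions, goes back at least to Cox~\cite{Cox}, who took real-valued plausibilities as given. The shift used in Proposition~\ref{prop:borel} resembles Williamson's argument against infinitesimal probabilities~\cite{Williamson}. Bloch and Fritz~\cite{BF} characterise product measures and relative product measures by naturality. The last paragraph of our proof for $K=\Rp$ is a uniqueness statement of the same kind, and we claim no novelty for it.

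\subsection{The scope of the hypotheses}

Stein~\cite{Stein} constructs categories with independent pullbacks from Markov categories with conditionals, and Di Meglio, Heunen, Lemay, Perrone and Stein~\cite{DHLPS} relate such categories to dagger categories. Those frameworks include fresh names and Gaussian vectors. Our classification concerns only theories with events. For instance, the site of the Schanuel topos has no proper events, and lies outside it.

Within this scope, Theorem~\ref{thm:finite} and Corollary~\ref{cor:logic} show that the logic of events is always a semiring semantics in the spirit of~\cite{BHKPV}, and that the semirings that arise are exactly the positive semifields. Theorem~\ref{thm:dichotomy} then shows that almost all of these semantics are inherently finite. In particular, none of the categories $\Fin_K$ with rational, non-Archimedean or max-plus weights is the finite part of a Bayesian site with limits.

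Separability cannot be dropped from Theorem~\ref{thm:models}. The argument given for $\Stone$ in the appendix also shows that nonempty compact metrisable spaces and continuous surjections form a Bayesian site with limits.

\subsection{Further work}

We used the preservation of independence by limits only in Lemma~\ref{lem:tail} and in identifying the independent pullbacks of $\Stone$. Without it, the proof still shows that $K$ is either $\Rp$ or idempotent. We do not know whether the hypothesis is redundant. A second question is whether there is a noncommutative version of the classification, in which events form an orthomodular lattice and free probability appears alongside the two models found here.

\begin{thebibliography}{99}

\bibitem{BHKPV} T.~Barlag, M.~Hannula, J.~Kontinen, N.~Pardal and J.~Virtema. Unified foundations of team semantics via semirings. In \emph{Proc.\ KR}, 2023.

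\bibitem{Bayes} T.~Bayes. An essay towards solving a problem in the doctrine of chances. \emph{Philos.\ Trans.\ Roy.\ Soc.}, 53, 1763.

\bibitem{BF} V.~Bloch and T.~Fritz. Naturality characterizes product measures and relative product measures. arXiv:2609.15909, 2026.

\bibitem{Chen} R.~Chen. A universal characterization of standard Borel spaces. \emph{J.\ Symbolic Logic}, 88, 2023.

\bibitem{CWW} K.~Cho, B.~Westerbaan and J.~van de Wetering. Dichotomy between deterministic and probabilistic models in countably additive effectus theory. arXiv:2003.10245, 2020.

\bibitem{Cox} R.~T.~Cox. Probability, frequency and reasonable expectation. \emph{Amer.\ J.\ Phys.}, 14, 1946.

\bibitem{DHLPS} M.~Di Meglio, C.~Heunen, J.-S.~P.~Lemay, P.~Perrone and D.~Stein. Dagger categories of relations. arXiv:2508.01146, 2025.

\bibitem{ES} M.~Escard\'o and A.~Simpson. A universal characterization of the closed Euclidean interval. In \emph{Proc.\ LICS}, 2001.

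\bibitem{Hashimoto} J.~Hashimoto. On direct product decomposition of partially ordered sets. \emph{Ann.\ of Math.}, 54, 1951.

\bibitem{HK} C.~Heunen and A.~Kornell. Axioms for the category of Hilbert spaces. \emph{Proc.\ Natl.\ Acad.\ Sci.\ USA}, 119, 2022.

\bibitem{Kallenberg} O.~Kallenberg. \emph{Foundations of Modern Probability}. Second edition, Springer, 2002.

\bibitem{Kechris} A.~S.~Kechris. \emph{Classical Descriptive Set Theory}. Springer, 1995.

\bibitem{Kolmogorov} A.~N.~Kolmogorov. \emph{Grundbegriffe der Wahrscheinlichkeitsrechnung}. Springer, 1933.

\bibitem{Rischel} E.~F.~Rischel. The universal property of measure-theoretic probability. arXiv:2512.15485, 2025.

\bibitem{Sim} A.~Simpson. Equivalence and conditional independence in atomic sheaf logic. \emph{J.\ ACM}, 2026. doi:10.1145/3809163; arXiv:2405.11073.

\bibitem{Soler} M.~P.~Sol\`er. Characterization of Hilbert spaces by orthomodular spaces. \emph{Comm.\ Algebra}, 23, 1995.

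\bibitem{Stein} D.~Stein. Random variables, conditional independence and categories of abstract sample spaces. arXiv:2503.02477, 2025.

\bibitem{Tarski} A.~Tarski. \emph{A Decision Method for Elementary Algebra and Geometry}. University of California Press, 1951.

\bibitem{WWW} A.~Westerbaan, B.~Westerbaan and J.~van de Wetering. A characterisation of ordered abstract probabilities. In \emph{Proc.\ LICS}, 2020. arXiv:1912.10040.

\bibitem{Williamson} T.~Williamson. How probable is an infinite sequence of heads? \emph{Analysis}, 67, 2007.

\end{thebibliography}

\appendix

\section{Proof of Proposition~\ref{prop:examples}}
\label{app:examples}

\paragraph{Requisite structure and (B1).}
For $\SBP$, these are established in~\cite[\S8]{Sim}, where it is shown that the representables are sheaves.

In $\Fin_K$ and $\Stone$, a square is independent when the comparison function to the (weighted) fibre product is a map of the category. These fibre products are symmetric, are functorial for maps over the base, and satisfy (I4). Moreover, if $q$ is a map, then a (continuous) function $g$ is a map if and only if $gq$ is. The independent pullback axioms and descent follow directly from these facts. All maps are surjective, hence epimorphic, and the pairing of a span is its image in the product.

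The apex of an independent square surjects onto the fibre product, so the square is a pushout of sets. The function induced by a cocone preserves weights in the case of $\Fin_K$. It is a continuous surjection in the case of $\Stone$, because surjections of compact Hausdorff spaces are quotient maps. This proves (B1).

\paragraph{Events of $\Fin_K$.}
The slice over $X$ is a product of copies of $\Fin_K$, one for each point of $X$. By Proposition~\ref{prop:events}, it suffices to show that $\Fin_K$ has no decomposition with two nontrivial factors. Each such factor would be closed under quotients, so it would contain a two-point object. The product of these two objects would have exactly four quotients. But the quotients of an object correspond to the partitions of its underlying set, and these number $1,2,5,15,\dots$.

\paragraph{Events of $\Stone$ and $\SBP$.}
A clopen or Borel subset $S\subseteq X$ clearly decomposes the slice, and gives the event consisting of the extensions that are invertible off $S$. Conversely, let $a_0$ be any event, and put $a_1:=\neg a_0$. We shall find complementary clopen or Borel sets $S_0,S_1$ such that every member of $a_i$ is invertible off $S_i$. This suffices. For if $W$ is invertible off $S_0$, then its $a_1$-component is invertible off both sets, so $W\in a_0$.

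We use two observations. First, if $W\in a_0$ and $W'\in a_1$, then all spans into $W,W'$ over $X$ factor through their product in the slice. So all such spans have the same joint image, or the same joint distribution. Second, let $Y:=X\times2$, with a fair coin in the case of $\SBP$. Then the maps from $Y$ to its two components $Y_i\in a_i$ are jointly monic.

In $\Stone$, let the \emph{support} of an extension be the set of points whose fibre is not a singleton. For $x\in X$, let $X_x$ be $X$ with one extra isolated point over $x$. This has only two quotients over $X$, so it lies in exactly one $a_i$. Put $S_i:=\{x\mid X_x\in a_i\}$.

Suppose $W\in a_i$ has two distinct points over some $x\in S_{1-i}$. Sending an extra isolated point to one or the other gives two spans into $W,X_x$ with different joint images, which is impossible. So members of $a_i$ have support inside $S_i$.

The support of $Y_i$ is open, since $Y_i$ is a Hausdorff quotient of $X\times2$. These two supports cover $X$. Otherwise, sending an extra isolated point to $(x,0)$ or to $(x,1)$, for a point $x$ outside both, would contradict joint monicity. Hence $S_i$ is the support of $Y_i$, and both sets are clopen.

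In $\SBP$, let the \emph{support} of an extension $W$ be the essential union of the sets $\{0<p<1\}$, where $p$ ranges over the conditional probabilities given $X$ of Borel subsets of $W$. The extension is invertible off its support.

Suppose that the supports of $W\in a_0$ and $W'\in a_1$ overlap in a set of positive measure. Then there are $b\subseteq W$ and $b'\subseteq W'$ whose conditional probabilities $p,p'$ satisfy $\int p(1-p)p'(1-p')>0$. Multiply the measure on $W\otimes_XW'$ by the density
\[1+(\mathbf{1}_b-p)(\mathbf{1}_{b'}-p').\]
This preserves both marginals and changes the probability of $b\wedge b'$, which is impossible. So the supports are disjoint.

Let $S_i$ be the support of $Y_i$. These sets cover $X$ up to a null set, since flipping the coin outside both of them commutes with the maps to $Y_0$ and $Y_1$. So they are complementary, and members of $a_i$ have support inside $S_i$.

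\paragraph{Conditions (B2) and (B3).}
In all three categories, the law of a tuple is the finite space of its values, where values of weight zero are omitted. Given $d\neq0$ and $\vec a$, let $L$ be the space of values that $\vec a$ takes on $d$, with the conditional weights in the cases of $\Fin_K$ and $\SBP$. On $X\otimes L$, let $\vec a'$ equal $\vec a$ on $d$, and equal the $L$-coordinate off $d$. Then $\vec a'$ is independent of $d$. Any tuple that is independent of $d$ and agrees with $\vec a$ on $d$ has law $L$.

\paragraph{Limits and separability.}
In $\Stone$, limits of chains are the usual inverse limits, since a compatible family of surjections induces a surjection, by compactness. Compactness also shows that surjectivity onto the fibre product passes to the limit. In $\SBP$, limits exist by the Kolmogorov extension theorem, and conditional independence passes to the limit by martingale convergence. In both categories, an object is the limit of the quotients given by a refining sequence of finite partitions that separates its points. \qed

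\end{document}
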